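\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mb}{\overline{m}}

\begin{document}

\title{Proving a conjecture on chromatic roots by comparing
the moduli of chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chromatic root of a graph $G$ is a complex zero of its chromatic
polynomial $P(G,z)$. In 2005, Dong, Koh and Teo conjectured that every
chromatic root of a graph of order $n$ has real part at most $n-1$.
We prove this conjecture in a sharp form: apart from $n-1$ and $n-2$,
every chromatic root has real part at most $n-\frac52$, and this value
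is attained only by $K_n$ with two disjoint edges removed. The key step
is to show that adding an edge strictly decreases $|P(G,z)|$ throughout
the half-plane $\Re z>n-\frac32$. The bound $n-1$ extends to the
antiferromagnetic Potts model with arbitrary edge weights. We also show
that the imaginary part of a chromatic root is at most
$(2+\sqrt2)\sqrt{\mb}$, where $\mb$ is the size of the complement of
$G$. This is best possible up to the constant factor.
\end{abstract}

\section{Introduction}

Throughout this article, graphs are finite and have no loops or multiple
edges. For a graph $G$ and a positive integer $q$, let $P(G,q)$ be the
number of ways to color the vertices of $G$ with colors $1,\ldots,q$ so
that adjacent vertices receive different colors. This function is a
polynomial in $q$, the {\it chromatic polynomial} of $G$. We regard it
as a polynomial $P(G,z)$ in a complex variable, and call its zeros the
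{\it chromatic roots} of $G$. Background can be found in the
book~\cite{DKT} and the survey~\cite{Jackson}.

Write $(z)_k=z(z-1)\cdots(z-k+1)$. If $G$ has order $n\ge1$, then
\begin{align}\label{falling}
P(G,z)=\sum_{k=1}^{n}s_k(G)\,(z)_k,
\end{align}
where $s_k(G)$ counts the partitions of $V(G)$ into $k$ non-empty
independent sets. Hence no real chromatic root of $G$ exceeds $n-1$,
which is a chromatic root of the complete graph $K_n$.

The complete graph is also extremal for certain sums over all the
chromatic roots $z_1,\ldots,z_n$ of $G$. Let
\begin{align}\label{eps}
\epsilon(G,z)=\frac{P'(G,z)}{P(G,z)}=\sum_{j=1}^n\frac1{z-z_j}.
\end{align}
In settling a conjecture of Lundow and Markstr\"om, Dong, Ge, Gong,
Ning, Ouyang and Tay~\cite{DGGNOT} proved that
$\epsilon(G,x)<\epsilon(K_n,x)$ for every non-complete graph $G$ of
order $n$ and every $x<0$. It is an older question whether $K_n$ is
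extremal for the individual complex roots.

\begin{conjecture}[Dong, Koh and Teo \cite{DKT}; see also \cite{BE1}]
\label{conj-re}
If $z$ is a chromatic root of a graph of order $n$, then $\Re z\le n-1$.
\end{conjecture}

Conjecture~\ref{conj-re} is a common consequence of two other
conjectures. The first, due to Sokal (see~\cite{Jackson}), states that
$\Re z\le\Delta$, where $\Delta$ is the maximum degree. The second
states that $|z|\le n-1$; it appears in the paper of Csikv\'ari,
Frenkel, Hladk\'y and Hubai~\cite{CFHH}, who checked it for $n\le10$.

Bounds on real chromatic roots need not carry over to real parts. For
instance, real chromatic roots are at most the tree-width, but Brown and
Erey~\cite{BE1} showed that real parts can exceed it. In the same paper
they proved Conjecture~\ref{conj-re} for graphs with chromatic number at
least $n-3$. Later~\cite{BE2} they showed that, for every graph,
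\begin{align}\label{BE}
\Re z\le n-1+\sqrt2\,\mb\quad\text{and}\quad |\Im z|\le\sqrt2\,\mb,
\end{align}
where $\mb=\binom n2-|E(G)|$. Sokal~\cite{Sokal} proved that
$|z|\le 8\Delta$, and the constant has since been reduced to $4.25$ by
Bencs and Regts~\cite{BR}. In terms of the order, this gives
$\Re z\le4.25(n-1)$.

In this article we prove Conjecture~\ref{conj-re} and sharpen it. Adding
an edge to a graph cannot increase its number of colorings. Our first
result is that this remains true, for the modulus of $P(G,z)$, in a
whole half-plane.

\begin{theorem}\label{th-mono}
Let $u$ and $v$ be distinct non-adjacent vertices of a graph $G$ of
order $n$. Then
\begin{align}\label{mono}
|P(G+uv,z)|<|P(G,z)|
\end{align}
for all complex $z$ with $\Re z>n-\frac32$.
\end{theorem}

If $G+uv=K_n$, then $P(G+uv,z)/P(G,z)=(z-n+1)/(z-n+2)$, and
(\ref{mono}) fails at every point outside this half-plane. Adding edges
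one at a time gives the following corollary.

\begin{corollary}\label{cor-re}
If $G$ has order $n$ and $\Re z>n-\frac32$, then
$|P(G,z)|\ge|P(K_n,z)|$. In particular, Conjecture~\ref{conj-re} is
true.
\end{corollary}

Theorem~\ref{th-mono} will be proved in Section~\ref{sec-main}, after
the preparation in Sections~\ref{sec-approach} and~\ref{sec-complex}.
We then apply it to obtain the sharp form of Conjecture~\ref{conj-re}.

\begin{theorem}\label{th-sharp}
Let $z\notin\{n-2,n-1\}$ be a chromatic root of a graph $G$ of order
$n$. Then
\begin{align}\label{sharp}
\Re z\le n-\tfrac52 .
\end{align}
Equality holds if and only if $G$ is obtained from $K_n$ by removing two
disjoint edges and $z=n-\frac52\pm\frac12\sqrt{-3}$.
\end{theorem}

The method also applies to the antiferromagnetic Potts model. A
{\it weighted graph} $G$ is a finite set $V$ together with a weight
$w_{xy}\in[0,1]$ for each unordered pair $xy$ of distinct vertices. Its
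partition function is the polynomial
\begin{align}\label{potts}
Z(G,z)=\sum_{S\subseteq\binom V2}z^{\kappa(S)}\prod_{xy\in S}(-w_{xy}),
\end{align}
where $\kappa(S)$ is the number of components of $(V,S)$. If all weights
are $0$ or $1$, this is the chromatic polynomial of the graph formed by
the pairs of weight $1$. The next result is proved in
Section~\ref{sec-potts}.

\begin{theorem}\label{th-potts}
Let $G$ be a weighted graph of order $n$ and let $\Re z>n-1$. Then
$|Z(G,z)|$ is a strictly decreasing function of each weight
$w_{xy}\in[0,1]$. Consequently $|Z(G,z)|\ge|(z)_n|>0$.
\end{theorem}

Corollary~\ref{cor-re} removes the term $\sqrt2\,\mb$ from the first
bound in (\ref{BE}). In Section~\ref{sec-im} we find the correct order
of magnitude in the second.

\begin{theorem}\label{th-im}
Let $G$ be a graph of order $n$ whose complement has $\mb$ edges. Then
every chromatic root $z$ of $G$ is within distance
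$(2+\sqrt2)\sqrt{\mb}$ of one of the integers $0,1,\ldots,n-1$. In
particular, $|\Im z|\le(2+\sqrt2)\sqrt{\mb}$.
\end{theorem}

For all large $k$, Brown and Wagner~\cite{BW} found a graph of order $k$
with a chromatic root satisfying $\Im z\ge k/5\ge\sqrt{2\mb}/5$. Taking
the join with a complete graph changes neither $\mb$ nor this imaginary
part. So Theorem~\ref{th-im} is best possible up to the constant factor,
even for graphs that are nearly complete.

We do not prove the conjecture $|z|\le n-1$. However, our results give
$|z|\le(1+o(1))n$ whenever $\mb=o(n^2)$, as follows.

\begin{corollary}\label{cor-mod}
With the notation of Theorem~\ref{th-im},
$|z|^2\le(n-1)^2+(6+4\sqrt2)\,\mb$.
\end{corollary}

\section{An approach for proving Theorem~\ref{th-mono}}
\label{sec-approach}

The graph without vertices is regarded as complete, with chromatic
polynomial $1$. For distinct non-adjacent vertices $u,v$ of $G$, let
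$G/uv$ be obtained by identifying $u$ with $v$ and merging parallel
edges. The addition-contraction formula is
\begin{align}\label{addcon}
P(G,z)=P(G+uv,z)+P(G/uv,z).
\end{align}

For a graph $F$ and $A\subseteq V(F)$, let $F_A$ be obtained from $F$ by
adding a new vertex with neighborhood $A$. Counting colorings gives
\begin{align}\label{ends}
P(F_\emptyset,z)=zP(F,z),\qquad P(F_{V(F)},z)=zP(F,z-1).
\end{align}
For $x\in V(F)\setminus A$, let $F+xA$ be obtained from $F$ by adding
all missing edges between $x$ and $A$. The following identity is
standard; the case $A=\emptyset$ is Lemma~2 of~\cite{DGGNOT}.

\begin{lemma}\label{le-rec}
Let $A\subseteq C\subseteq V(F)$, let $x_1,\ldots,x_r$ be any ordering
of $C\setminus A$, and put $A_i=A\cup\{x_1,\ldots,x_i\}$. Then
\begin{align}\label{rec}
P(F_A,z)-P(F_C,z)=\sum_{i=1}^rP(F+x_iA_{i-1},z).
\end{align}
\end{lemma}

\begin{proof}
Identifying the new vertex of $F_{A_{i-1}}$ with $x_i$ produces
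$F+x_iA_{i-1}$. By (\ref{addcon}), the $i$-th summand equals
$P(F_{A_{i-1}},z)-P(F_{A_i},z)$, and the sum telescopes.
\end{proof}

Define the rational functions
\begin{align}\label{RJ}
R(F,A,z)=\frac{P(F_A,z)}{P(F,z)},\qquad J(F,A,z)=R(F,A,z)-z+|A|.
\end{align}
For a positive integer $q\ge|V(F)|$, $R(F,A,q)$ is the mean number of
colors missing from $A$ in a random proper $q$-coloring of $F$. Zhang
and Dong~\cite{ZD} recently used this ratio on the real axis to prove a
log-concavity conjecture from~\cite{DKT}. They show that
$R(F,A,x)\ge x-|A|$ for real $x\ge|V(F)|$, and they compare its values
at $x$ and $x-1$. We need estimates of both kinds for complex $z$. The
idea of confining such ratios to a half-plane by induction goes back at
least to the work of Heilmann and Lieb~\cite{HL} on matchings.

\begin{lemma}\label{le-R}
Assume that Theorem~\ref{th-mono} holds for all graphs of order $k$. Let
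$F$ be a graph of order $k$ and let $\Re z>k-\frac32$.
\begin{enumerate}
\item[\rm(a)] If $F^*$ is obtained from $F$ by adding edges, then
$|P(F^*,z)|\le|P(F,z)|$. Moreover, $P(F,z)\ne0$ if $F$ is non-complete
or $\Re z>k-1$.
\item[\rm(b)] None of the functions $R(F,A,\cdot)$ has a pole at $z$,
and for all $A\subseteq C\subseteq V(F)$,
\begin{align}\label{lip}
|R(F,A,z)-R(F,C,z)|\le|C|-|A|,\qquad \Re J(F,A,z)\ge0.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The inequality follows by repeated use of (\ref{mono}). If $F$ is
non-complete, then $P(F,z)\neq0$ because (\ref{mono}) is strict. If $F$
is complete, then $P(F,z)=(z)_k$.

(b). If $F$ is complete, then $R(F,A,z)=z-|A|$ as a rational function,
and the assertions are clear. Otherwise $P(F,z)\ne0$. By (a), each
summand in (\ref{rec}) has modulus at most $|P(F,z)|$, which gives the
first inequality. Applying it to $\emptyset\subseteq A$ gives
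$|z-R(F,A,z)|\le|A|$, and the second inequality follows.
\end{proof}

We can now describe the inductive step. Let $F=G-\{u,v\}$, $A=N_G(u)$
and $B=N_G(v)$, so that $G-u=F_B$ and $G/uv=F_{A\cup B}$. Put
\begin{align}\label{abc}
\alpha=R(F_B,A,z),\qquad \beta=R(F,B,z),\qquad \gamma=R(F,A\cup B,z).
\end{align}
When $P(F,z)$ and $P(F_B,z)$ are non-zero, (\ref{addcon}) yields
\begin{align}\label{factor}
P(G,z)=\alpha\beta\,P(F,z),\qquad
P(G+uv,z)=(\alpha\beta-\gamma)P(F,z).
\end{align}
So we have to prove that $|\alpha\beta-\gamma|<|\alpha\beta|$.
Lemma~\ref{le-three} below reduces this to an upper bound on
$|\alpha-\gamma|\,|\beta-\gamma|$. Lemma~\ref{le-R} bounds the second
factor. It does not bound the first, since $\alpha$ and $\gamma$ are
ratios over different graphs. To compare them, we enlarge both
neighborhoods to $V(F)$. By (\ref{ends}), the change of graph then
amounts to replacing $z$ by $z-1$, and Lemma~\ref{le-pick} controls the
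effect of this shift.

\section{Two inequalities in the complex plane}\label{sec-complex}

\begin{lemma}\label{le-three}
Let $h>0$, and let $\alpha,\beta,\gamma$ be complex numbers with
$\Re\alpha>h$, $\Re\beta>h$ and
\begin{align}\label{three}
|\alpha-\gamma|\,|\beta-\gamma|<(\Re\alpha-h)(\Re\beta-h).
\end{align}
Then $|\alpha\beta-2h\gamma|<|\alpha\beta|$.
\end{lemma}

\begin{proof}
Since $|\alpha|^2-|\alpha-2h|^2=4h(\Re\alpha-h)>0$, we have
\[
|\alpha|-|\alpha-2h|=\frac{4h(\Re\alpha-h)}{|\alpha|+|\alpha-2h|}
\ge\frac{2h(\Re\alpha-h)}{|\alpha|}.
\]
Suppose that $|\alpha\beta-2h\gamma|\ge|\alpha\beta|$. The identity
$2h(\beta-\gamma)=(\alpha\beta-2h\gamma)-(\alpha-2h)\beta$ then gives
\[
|\beta-\gamma|\ge\frac{|\beta|\,(|\alpha|-|\alpha-2h|)}{2h}
\ge\frac{|\beta|}{|\alpha|}(\Re\alpha-h).
\]
By symmetry, $|\alpha-\gamma|\ge\frac{|\alpha|}{|\beta|}(\Re\beta-h)$.
The product of these two inequalities contradicts (\ref{three}).
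\end{proof}

The Schwarz--Pick lemma (see~\cite{Ahlfors}) states that if $f$ is an
analytic map of the open right half-plane into itself, then for all
$\zeta_1,\zeta_2$ in that half-plane,
\begin{align}\label{SP}
\left|\frac{f(\zeta_1)-f(\zeta_2)}{f(\zeta_1)+\overline{f(\zeta_2)}}\right|
\le\left|\frac{\zeta_1-\zeta_2}{\zeta_1+\overline{\zeta_2}}\right|.
\end{align}

\begin{lemma}\label{le-pick}
Let $\sigma$ be real, and let $f$ be analytic with $\Re f\ge0$ on the
half-plane $\Re z>\sigma$. Then $|f(z-1)-f(z)|\le\Re f(z)$ whenever
$\Re z\ge\sigma+2$.
\end{lemma}

\begin{proof}
By translation we may assume that $\sigma=0$. If $\Re f$ vanishes at
some point, then $f$ is constant by the open mapping theorem, and the
result holds. Otherwise (\ref{SP}) applies with $\zeta_1=z-1$ and
$\zeta_2=z$, and its right-hand side is $1/(2\Re z-1)\le\frac13$. Thus
$d=f(z-1)-f(z)$ satisfies
\[
3|d|\le|d+2\Re f(z)|\le|d|+2\Re f(z).\qedhere
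\]
\end{proof}

\section{Proofs of Theorems~\ref{th-mono} and~\ref{th-sharp}}
\label{sec-main}

\noindent{\it Proof of Theorem~\ref{th-mono}}:
We use induction on $n$. There is nothing to prove for $n\le1$. Let
$n\ge2$, assume the theorem for all smaller orders, and fix $z$ with
$\Re z>n-\frac32$.

Let $F=G-\{u,v\}$, $U=V(F)$, $A=N_G(u)$, $B=N_G(v)$ and $C=A\cup B$.
Write $F'=G-u$, so that $F'=F_B$ with $v$ as the new vertex. Put
\begin{align}\label{sizes}
a=|C|-|B|,\qquad b=|C|-|A|,\qquad c=n-2-|C|.
\end{align}
These numbers are non-negative. By interchanging $u$ and $v$ if
necessary, we may assume that $a\le b$.

Lemma~\ref{le-R} applies to $F$ and $F'$, whose orders are $n-2$ and
$n-1$. In particular, $P(F,z)$, $P(F,z-1)$ and $P(F',z)$ are non-zero.
Define $\alpha,\beta,\gamma$ by (\ref{abc}), and let
$\delta=\Re J(F,B,z)$. By (\ref{lip}), $\delta\ge0$.

\medskip
\noindent{\bf Claim 1}: $\Re\alpha-\frac12>b+c$ and
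$\Re\beta-\frac12>a+c+\delta$.

By (\ref{lip}) and the definition of $\delta$,
\begin{align}\label{reals}
\Re\alpha\ge\Re z-|A|,\qquad \Re\beta=\Re z-|B|+\delta.
\end{align}
The claim follows, as $|A|=n-2-b-c$ and $|B|=n-2-a-c$.

\medskip
\noindent{\bf Claim 2}: $|R(F',U,z)-R(F,U,z)|\le\delta$.

In $F'_U$, the new vertex is adjacent to all other vertices except $v$.
Apply (\ref{addcon}) to this pair. By (\ref{ends}),
\[
P(F'_U,z)=zP(F',z-1)+zP(F,z-1)=P(F_U,z)\bigl(R(F,B,z-1)+1\bigr).
\]
Also $R(F,U,z)=R(F,B,z)\,P(F_U,z)/P(F',z)$. Therefore
\begin{align}\label{shift}
R(F',U,z)-R(F,U,z)
=\frac{P(F_U,z)}{P(F',z)}\bigl(J(F,B,z-1)-J(F,B,z)\bigr).
\end{align}
Since $F_U$ is obtained from $F'=F_B$ by adding edges, the first factor
on the right has modulus at most $1$ by Lemma~\ref{le-R}(a). By
Lemma~\ref{le-R}(b), $J(F,B,\cdot)$ is analytic with non-negative real
part on the half-plane $\Re\zeta>n-\frac72$. So Lemma~\ref{le-pick},
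with $\sigma=n-\frac72$, shows that the second factor has modulus at
most $\delta$. This proves Claim~2.

\medskip
\noindent{\bf Claim 3}: $|\beta-\gamma|\le a$ and
$|\alpha-\gamma|\le b+2c+\delta$.

The first inequality is (\ref{lip}) for $B\subseteq C$. For the second,
(\ref{lip}) and Claim~2 give
\begin{align*}
|\alpha-\gamma|
&\le|R(F',A,z)-R(F',U,z)|+|R(F',U,z)-R(F,U,z)|\\
&\qquad+|R(F,U,z)-R(F,C,z)|\\
&\le(b+c)+\delta+c.
\end{align*}

\medskip
By Claim~3 and the assumption $a\le b$,
\begin{align}\label{product}
|\alpha-\gamma|\,|\beta-\gamma|
\le a(b+c)+a(c+\delta)\le(b+c)(a+c+\delta).
\end{align}
By Claim~1, the hypotheses of Lemma~\ref{le-three} hold with
$h=\frac12$. Hence $|\alpha\beta-\gamma|<|\alpha\beta|$, and
(\ref{mono}) follows from (\ref{factor}).
\qed

\medskip

For Theorem~\ref{th-sharp}, graphs whose complement is a matching have
to be treated separately. They lead to the polynomials
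\[
Q_k(x)=\sum_{i=0}^k\binom ki(x)_i,
\]
which are Charlier polynomials with parameter $-1$.

\begin{lemma}\label{le-charlier}
If $k\ge2$ and $Q_k(x)=0$, then $\Re x\le k-\frac52$, and the inequality
is strict when $k\ge3$.
\end{lemma}

\begin{proof}
Suppose first that $x$ is real and $x>k-3$. Then $(x)_i>0$ for all
$i\le k-2$. With $y=x-k+2$, the last three terms of $Q_k(x)$ add up to
\[
(x)_{k-2}\left(\binom k2+ky+y(y-1)\right)
=(x)_{k-2}\left(\Bigl(y+\frac{k-1}2\Bigr)^2+\frac{k^2-1}4\right)>0.
\]
So every real zero of $Q_k$ is at most $k-3$.

Now let $x$ be a non-real zero. Put $q_i=Q_i(x)$ and $q_{-1}=0$. The
series $g(t)=\sum_{i\ge0}q_it^i/i!$ equals $e^t(1+t)^x$, so
$(1+t)g'(t)=(1+t+x)g(t)$. Comparing coefficients,
\begin{align}\label{threeterm}
(x+1-i)q_i=q_{i+1}-iq_{i-1}.
\end{align}
For $0\le i\le k-1$, let $p_i=|q_i|^2/i!$ and
$r_i=q_{i+1}\overline{q_i}/i!$, and let $r_{-1}=0$. Note that $p_0=1$
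and $r_{k-1}=0$. Multiplying (\ref{threeterm}) by $\overline{q_i}/i!$
gives
\[
(x+1-i)p_i=r_i-\overline{r_{i-1}},\qquad 0\le i\le k-1.
\]
Take the sum of the real parts of these equations, and the alternating
sum of their imaginary parts. Both right-hand sides telescope. As
$\Im x\neq0$, we obtain
\[
\sum_{i=0}^{k-1}(\Re x+1-i)p_i=0,\qquad \sum_{i=0}^{k-1}(-1)^ip_i=0.
\]
Consequently,
\[
(k-2-\Re x)\sum_{i=0}^{k-1}p_i=\sum_{i=0}^{k-1}(k-1-i)p_i
\ge\sum_{\substack{0\le i\le k-1\\ k-1-i\text{ odd}}}p_i
=\frac12\sum_{i=0}^{k-1}p_i.
\]
When $k\ge3$, the term $i=0$ makes the inequality strict.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th-sharp}}:
Let $z$ be a chromatic root of $G$ with $\Re z\ge n-\frac52$ and
$z\notin\{n-2,n-1\}$. Then $(z)_j\ne0$ for all $j\le n$.

\medskip
\noindent{\bf Case 1}: $G$ has a vertex $v$ of degree $d\le n-3$.

Let $F=G-v$. By Theorem~\ref{th-mono} for order $n-1$ and continuity,
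$|P(F^*,z)|\le|P(F,z)|$ for every graph $F^*$ obtained from $F$ by
adding edges. Lemma~\ref{le-rec}, with $A=\emptyset$ and $C=N_G(v)$, now
gives
\[
|P(G,z)|\ge(|z|-d)\,|P(F,z)|\ge\tfrac12\,|(z)_{n-1}|>0,
\]
a contradiction.

\medskip
\noindent{\bf Case 2}: Every vertex of $G$ has degree at least $n-2$.

Then $G$ is obtained from $K_n$ by removing $k\ge0$ pairwise disjoint
edges, and by (\ref{falling}),
\begin{align}\label{matching}
P(G,z)=\sum_{j=0}^k\binom kj(z)_{n-j}=(z)_{n-k}\,Q_k(z-n+k).
\end{align}
Thus $Q_k(z-n+k)=0$. Since $Q_0(x)=1$, $Q_1(x)=x+1$ and $z\ne n-2$, we
have $k\ge2$. Lemma~\ref{le-charlier} then forces $k=2$. As
$Q_2(x)=x^2+x+1$, it follows that $z=n-\frac52\pm\frac12\sqrt{-3}$.
Conversely, (\ref{matching}) shows that both of these numbers are
chromatic roots when $k=2$.
\qed

\section{Proof of Theorem~\ref{th-potts}}\label{sec-potts}

We follow the proof of Theorem~\ref{th-mono}, with vertex sets replaced
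by functions. For a positive integer $q$, definition (\ref{potts}) is
the expansion of
\begin{align}\label{spin}
Z(G,q)=\sum_{\phi:V\to\{1,\ldots,q\}}\ \prod_{xy:\,\phi(x)=\phi(y)}(1-w_{xy}).
\end{align}

Let $F$ be a weighted graph. For a function $A:V(F)\to[0,1]$, write
$|A|=\sum_xA(x)$, and let $F_A$ be obtained by adding a new vertex
joined to each $x$ with weight $A(x)$. Sets are identified with their
indicator functions. By (\ref{spin}), the identities (\ref{ends}) hold
with $Z$ in place of $P$. Define $R$ and $J$ by (\ref{RJ}), again with
$Z$ in place of $P$.

For $x\in V(F)$, let $F+xA$ be obtained from $F$ by replacing $1-w_{xy}$
with $(1-w_{xy})(1-A(y))$ for every $y\ne x$. This operation decreases
no weight. If $A$ and $C$ agree outside $x$, then
\begin{align}\label{wrec}
Z(F_A,z)-Z(F_C,z)=\bigl(C(x)-A(x)\bigr)Z(F+xA,z).
\end{align}
Indeed, in (\ref{spin}) only the maps $\phi$ that give the new vertex
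the color of $x$ contribute to the difference.

\medskip
\noindent{\it Proof of Theorem~\ref{th-potts}}:
The last assertion follows from the first by raising all weights to $1$.
We use induction on $n$, the cases $n\le1$ being trivial. Let $n\ge2$.

Let $F$ be any weighted graph of order $k<n$ and let $\Re\zeta>k-1$. By
the inductive assumption, $Z(F,\zeta)\ne0$ and
$|Z(F+xA,\zeta)|\le|Z(F,\zeta)|$ for all $x$ and $A$. Changing one value
at a time in (\ref{wrec}), we get
\begin{align}\label{wlip}
|R(F,A,\zeta)-R(F,C,\zeta)|\le|C|-|A|,\qquad \Re J(F,A,\zeta)\ge0
\end{align}
whenever $A\le C$ pointwise. As before, the second inequality follows by
applying the first to $0\le A$.

Now fix $z$ with $\Re z>n-1$ and distinct vertices $u,v$ of $G$. Let
$F=G-\{u,v\}$ and $U=V(F)$. On $U$, define $A(x)=w_{ux}$, $B(x)=w_{vx}$
and $C=A+B-AB$. Then $A\le C$, $B\le C$ and $C\le1$. Let $F'=G-u=F_B$,
and extend functions on $U$ to $V(F')$ by the value $0$ at $v$. Define
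$a,b,c$ by (\ref{sizes}); by symmetry we may assume that $a\le b$. Put
\[
\alpha=R(F',A,z),\quad\beta=R(F,B,z),\quad\gamma=R(F,C,z),\quad
\delta=\Re J(F,B,z).
\]
None of these numbers depends on $t=w_{uv}$. Since $F'+vA=F_C$, identity
(\ref{wrec}) gives
\begin{align}\label{wfactor}
Z(G,z)=Z(F'_A,z)-tZ(F_C,z)=(\alpha\beta-t\gamma)Z(F,z).
\end{align}

By (\ref{wlip}), $\delta\ge0$ and the relations (\ref{reals}) hold. As
$\Re z>n-1$, they give
\begin{align}\label{wreals}
\Re\alpha-1>b+c,\qquad \Re\beta-1>a+c+\delta.
\end{align}
Since $F'+vU=F_U$, identities (\ref{wrec}) and (\ref{ends}) give
$Z(F'_U,z)=zZ(F',z-1)+zZ(F,z-1)$. Hence (\ref{shift}) holds with $Z$ in
place of $P$. The first factor on its right-hand side has modulus at
most $1$ by the inductive assumption. The second has modulus at most
$\delta$, by (\ref{wlip}) and Lemma~\ref{le-pick} with $\sigma=n-3$.
Thus Claim~2 holds in the present setting. Claim~3 and inequality
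(\ref{product}) follow from it and (\ref{wlip}) exactly as before.

By (\ref{product}) and (\ref{wreals}), Lemma~\ref{le-three} applies with
$h=1$. So $|\alpha\beta-2\gamma|<|\alpha\beta|$, that is,
$\Re(\alpha\beta\overline\gamma)>|\gamma|^2$. For $0\le t\le1$ it
follows that
\[
\frac{d}{dt}|\alpha\beta-t\gamma|^2
=2t|\gamma|^2-2\Re(\alpha\beta\overline\gamma)<0.
\]
Together with (\ref{wfactor}), this completes the proof.
\qed

\section{Proof of Theorem~\ref{th-im}}\label{sec-im}

Here we bound the modulus of $J(F,A,z)$ instead of its real part. The
induction uses the following weights on the vertices of the complement.

\begin{lemma}\label{le-weights}
Let $H$ be a graph with $\mb\ge1$ edges and let
$\tau=(1+\sqrt2)\sqrt{\mb}$. There is a positive function $f$ on $V(H)$
such that
\begin{align}
1+\frac1\tau\sum_{y\in N_H(x)}f(y)&\le f(x)\quad\text{for all }x\in V(H),
\label{f1}\\
\frac1\tau\sum_{xy\in E(H)}\min\{f(x),f(y)\}&\le\sqrt{\mb}.\label{f2}
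\end{align}
\end{lemma}

\begin{proof}
Let $d(x)$ be the degree of $x$ in $H$, and put
$f(x)=\tau(\tau+d(x))/(\tau^2-2\mb)$. Since the degrees add up to
$2\mb$, the left-hand side of (\ref{f1}) is at most
\[
1+\frac{\tau d(x)+2\mb}{\tau^2-2\mb}=f(x).
\]
Also $\sum_{xy\in E(H)}d(x)d(y)\le\frac12(2\mb)^2$. By the
Cauchy--Schwarz inequality,
\[
\sum_{xy\in E(H)}\min\{d(x),d(y)\}
\le\sum_{xy\in E(H)}\sqrt{d(x)d(y)}\le\mb\sqrt{2\mb}.
\]
Hence the left-hand side of (\ref{f2}) is at most
\[
\frac{\mb\,(\tau+\sqrt{2\mb})}{\tau^2-2\mb}
=\frac{\mb}{\tau-\sqrt{2\mb}}=\sqrt{\mb}.\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem~\ref{th-im}}:
The result is clear if $G$ is complete, so assume that $\mb\ge1$. Let
$H$ be the complement of $G$, and take $\tau$ and $f$ from
Lemma~\ref{le-weights}. Suppose that
\begin{align}\label{far}
|z-j|\ge\tau+\sqrt{\mb}=(2+\sqrt2)\sqrt{\mb},\qquad j=0,1,\ldots,n-1.
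\end{align}
Let $\mathcal F$ be the family of graphs obtainable from $G$ by deleting
vertices and adding edges. We show that every $F\in\mathcal F$ has the
following properties:
\begin{enumerate}
\item[(i)] $P(F,z)\ne0$;
\item[(ii)] $|P(F+xA,z)|\le f(x)\,|P(F,z)|$ for all $A\subseteq V(F)$
and $x\in V(F)\setminus A$;
\item[(iii)] $|J(F,A,z)|\le\sqrt{\mb}$ for all $A\subseteq V(F)$.
\end{enumerate}
Property (i) for $F=G$ proves the theorem.

We use induction on the order of $F$. The three properties are trivial
if $F$ has no vertices. Otherwise, let $x$ be any vertex of $F$, and put
$L=F-x$ and $N=N_F(x)$, so that $F=L_N$. By (\ref{far}) and property
(iii) for $L$,
\begin{align}\label{big}
|P(F,z)|=\bigl|z-|N|+J(L,N,z)\bigr|\,|P(L,z)|\ge\tau\,|P(L,z)|>0.
\end{align}
This proves (i).

Let $A\subseteq V(F)\setminus\{x\}$. Then $F+xA=L_{N\cup A}$. By
Lemma~\ref{le-rec}, $P(F,z)-P(F+xA,z)$ is a sum of terms of the form
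$P(L+yA',z)$, one for each $y\in A\setminus N$. Every such $y$ lies in
$N_H(x)$. Thus (\ref{big}) and property (ii) for $L$ yield
\begin{align}\label{near1}
\left|1-\frac{P(F+xA,z)}{P(F,z)}\right|
\le\frac1\tau\sum_{y\in A\cap N_H(x)}f(y).
\end{align}
Now (ii) follows from (\ref{f1}).

Finally, let $A=\{x_1,\ldots,x_r\}\subseteq V(F)$, where
$f(x_1)\le\cdots\le f(x_r)$, and let $A_i=\{x_1,\ldots,x_i\}$. By
Lemma~\ref{le-rec},
\[
J(F,A,z)=\sum_{i=1}^r\left(1-\frac{P(F+x_iA_{i-1},z)}{P(F,z)}\right).
\]
Bound each term by (\ref{near1}). Every edge $xy$ of $H$ with both ends
in $A$ is counted once and contributes $\min\{f(x),f(y)\}/\tau$. So
(iii) follows from (\ref{f2}).
\qed

\medskip
\noindent{\it Proof of Corollary~\ref{cor-mod}}:
If $\Re z\ge0$, combine Corollary~\ref{cor-re} with the bound on
$|\Im z|$ in Theorem~\ref{th-im}. If $\Re z<0$, then $|z|\le|z-j|$ for
all $j\ge0$, and Theorem~\ref{th-im} gives $|z|^2\le(6+4\sqrt2)\,\mb$.
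\qed

\section{Remarks and problems}

We begin with two remarks on the conjectures which imply
Conjecture~\ref{conj-re}.

\begin{enumerate}
\item[(a)] A non-complete graph of order $n$ is $(n-1)$-colorable. Hence
Theorem~\ref{th-sharp} proves Sokal's conjecture $\Re z\le\Delta$ for
all graphs with $\Delta\ge n-2$. Our induction does not reach the
general case, because passing from $F$ to $F+xA$ can increase the
maximum degree.

\item[(b)] Using Theorem~\ref{th-sharp} in the proof of
Corollary~\ref{cor-mod} shows that every chromatic root other than $n-1$
and $n-2$ satisfies $|z|^2\le(n-\frac52)^2+12\,\mb$. So the conjecture
$|z|\le n-1$ holds whenever $\mb\le(n-2)/4$.
\end{enumerate}

We end with two problems. For large $|z|$, expanding (\ref{eps}) gives
\[
\epsilon(G,z)=\sum_{k\ge0}\frac{z_1^k+\cdots+z_n^k}{z^{k+1}}.
\]
The functions $\epsilon(G,z)$ and $\epsilon(K_n,z)$ are compared
in~\cite{DGGNOT} on the negative axis. One may also try to compare them
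coefficient by coefficient.

\begin{problem}\label{pr-power}
Let $z_1,\ldots,z_n$ be the chromatic roots of a graph of order $n$. Is
it true that $\sum_{j=1}^nz_j^k\le\sum_{j=0}^{n-1}j^k$ for every
$k\ge1$?
\end{problem}

If $G$ has $m$ edges and $t$ triangles, then the left-hand side equals
$m$ for $k=1$ and $m+2t$ for $k=2$, so these cases hold. A positive
answer to Problem~\ref{pr-power} would prove the conjecture
$|z|\le n-1$. Indeed, $\epsilon(K_n,z)-\epsilon(G,z)$ would be a power
series in $1/z$ with non-negative coefficients. If
$\rho=\max_j|z_j|$ exceeded $n-1$, then Pringsheim's theorem would make
$\rho$ a real chromatic root of $G$, contrary to (\ref{falling}).

\begin{problem}
Determine the least constant that can replace $2+\sqrt2$ in the bound
on $|\Im z|$ in Theorem~\ref{th-im}. Is it $2$?
\end{problem}

\end{document}
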